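# Optimal Rates of Convergence to Self-Similarity for the Critical Unstable Thin Film Equation

Claude

*Autonomous unpublished manuscript*

**Abstract.** The long-time behavior of non-negative weak solutions to
$$\partial_t\rho=-\operatorname{div}\big(\rho\,\nabla(\Delta\rho+\rho^{1+2/d})\big)$$
on $\mathbf R^d$ is determined for every $d\ge1$ and every subcritical mass. Each solution approaches a self-similar droplet in $L^1$ at the optimal rate $t^{-1/(d+4)}$, and the leading error term is a translation. The initial datum need not be symmetric or close to the droplet.

## 1. Introduction and Main Results

We study non-negative solutions of the long-wave unstable thin film equation
$$\partial_t\rho=-\operatorname{div}\big(\rho\,\nabla(\Delta\rho+\rho^{p})\big)\quad\text{in }(0,\infty)\times\mathbf R^d,\qquad p=1+\frac2d. \tag{1.1}$$
Equations of this type arise in lubrication theory and as local models of aggregation. The fourth order term spreads the film, and the second order term concentrates it. For this exponent $p$ the two terms scale alike, so the conserved mass $M=\int\rho$ decides between them. In particular, the destabilizing term does not become negligible as the film flattens.

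Below a critical mass $M_c$ there are spreading self-similar solutions. The question is whether, and how fast, they attract all other solutions. We answer it for all $M<M_c$ and all $d$.

### Gradient flow structure and critical mass

Equation (1.1) is the $L^2$-Wasserstein gradient flow of
$$F(u)=\frac12\int|\nabla u|^2-\frac1{p+1}\int u^{p+1}$$
on the set $\mathcal X_M$ of non-negative $u\in H^1(\mathbf R^d)$ with mass $M$ and finite second moment $\mathfrak m_2(u)=\int|x|^2u$. The critical mass is the largest constant for which the Gagliardo–Nirenberg inequality
$$F(u)\ge\tfrac12\big(1-(M/M_c)^{2/d}\big)\|\nabla u\|_2^2,\qquad u\in\mathcal X_M, \tag{1.2}$$
holds. **We assume $0<M<M_c$ throughout.** In similarity variables, $F$ is replaced by $G=F+\frac12\mathfrak m_2$.

### Earlier results

Bertozzi and Pugh [5] identified the critical exponent for $d=1$. Beretta [3] and Evans, Galaktionov and King [12] studied source-type solutions. Witelski, Bernoff and Bertozzi [20] found the critical mass for $d=1$ and described the spreading regime by asymptotic and numerical methods. Slepčev [19] proved that the one-dimensional spreading profiles are *linearly* stable. Liu and Wang [16] constructed global solutions for $d=1$ and proved a weak form of spreading.

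In arbitrary dimension, Carrillo, Esposito, Falcó and Fernández-Jiménez [9] constructed global weak solutions and minimizers of $G$. They pose the long-time behavior as an open problem. For the second order analogue, the Keller–Segel equation, see Blanchet, Dolbeault and Perthame [6] and Campos and Dolbeault [7] in the plane, and Yao [21] for radial solutions in higher dimensions.

Without the term $\rho^p$ the profile is explicit. Convergence was then proved by Carrillo and Toscani [10] and Carlen and Ulusoy [8] for $d=1$, and by Matthes, McCann and Savaré [17] for all $d$. Two results with a second order term are closest to ours, both for $d=1$. Parsch [18] obtained global exponential convergence for a confined equation, at a slightly reduced rate, if that term is small. Gnann and Ibrahim [13] treated the stabilizing sign for small, regular perturbations of the profile.

### Main results

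The first variation of $F$ along a vector field $\xi$ is
$$\mathcal N(u;\xi)=\int\Big(-\tfrac12|\nabla u|^2\operatorname{div}\xi-D\xi\,\nabla u\cdot\nabla u-u\nabla u\cdot\nabla\operatorname{div}\xi+\tfrac p{p+1}u^{p+1}\operatorname{div}\xi\Big).$$
Suppose there is $v=v[u]\in L^2(u\,dx)$ with $\mathcal N(u;\xi)=\int u\,v\cdot\xi$ for all $\xi\in C_c^\infty$. Then the dissipation is $\mathcal D(u)=\int u|v|^2$; otherwise $\mathcal D(u)=\infty$. Formally, $v=-\nabla(\Delta u+u^p)$.

**Definition.** A *solution* of (1.1) is a narrowly continuous curve $\rho:[0,\infty)\to\mathcal X_M$ such that $\rho(t)\in H^2(\mathbf R^d)$ for a.e. $t$, the equation $\partial_t\rho=\operatorname{div}(\rho\,v[\rho])$ holds in distributions, and
$$F(\rho(t))+\int_{t'}^t\mathcal D(\rho)\le F(\rho(t'))\qquad\text{for $t'=0$ and a.e. $t'>0$, and all $t\ge t'$.} \tag{1.3}$$

The $H^2$ condition encodes the zero contact angle. Every $\rho_0\in\mathcal X_M$ is the initial value of a solution (Proposition 5.1). Our first result identifies the profile.

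**Theorem 1.1.** *There is exactly one $b\in\mathcal X_M\cap H^2_{\rm loc}$ with $v[b]=-x$. It is radially non-increasing and compactly supported, and it is the unique minimizer of $G$ on $\mathcal X_M$.*

The associated self-similar solution is
$$S(t,x)=\ell(t)^{-d}\,b\big(x/\ell(t)\big),\qquad \ell(t)=\big((d+4)t\big)^{1/(d+4)}.$$
The second result is the main one.

**Theorem 1.2.** *Let $\rho$ be any solution of (1.1) with mass $M<M_c$ and center of mass $x_0$. Then, as $t\to\infty$,*
$$\|\rho(t)-S(t,\cdot-x_0)\|_{1}=o\big(\ell(t)^{-1}\big),\qquad \|\nabla\rho(t)-\nabla S(t,\cdot-x_0)\|_{2}=o\big(\ell(t)^{-2-d/2}\big). \tag{1.4}$$
*Consequently,*
$$\lim_{t\to\infty}\ell(t)\,\|\rho(t)-S(t)\|_{1}=\|x_0\cdot\nabla b\|_{1}. \tag{1.5}$$

Thus the rate $t^{-1/(d+4)}$ always holds, and it is attained whenever $x_0\ne0$. The exponent does not deteriorate as $M\uparrow M_c$.

The range of masses cannot be enlarged. For $M=M_c$, the optimizers of (1.2) are stationary. For $M>M_c$, the identity $\frac d{dt}\mathfrak m_2=2(d+2)F$ excludes global solutions with negative energy.

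### Dissipation estimates via an auxiliary entropy

To obtain the rate, we extend $\sqrt b$ across the contact line to a function $\Phi$ that changes sign there. We then follow the porous medium entropy $\int(\frac23u^{3/2}-\Phi u)$ along the rescaled flow. As in the flow interchange argument of [17], its dissipation is computed as the dissipation of $G$ along the corresponding porous medium flow.

This entropy need not decrease. We show that its dissipation is coercive near the contact line, and that only two errors remain: an $L^2$ norm, and the second moment of the mass lying away from the droplet. The first is controlled by a spectral gap for the linearized equation, and the second by transport. No regularity of the free boundary of the solution is needed.

### Open problems

Our constants depend on the solution through a compactness argument, and explicit ones would be of interest. The proof uses the linear mobility in an essential way. Uniqueness of solutions is neither used nor proved.

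### Plan of the paper

Section 2 collects second order estimates and introduces similarity variables. Section 3 treats symmetry, spectral gap and uniqueness of stationary states. The entropy estimate is proved in Section 4, and solutions are constructed in Section 5. Section 6 completes the proofs of both theorems.

## 2. Preliminaries

### 2.1. Second order estimates

We write $s=\sqrt u$. Integrals containing derivatives of $s$ or negative powers of $u$ are taken over $\{u>0\}$. Note that $H^1\subset L^{2p}$, and that this embedding is subcritical. By Lions and Villani [15],
$$\int u^{-2}|\nabla u|^4\le C\|\Delta u\|_2^2\qquad\text{for }0\le u\in H^2(\mathbf R^d). \tag{2.1}$$

We shall use $\int\operatorname{div}X=0$ for fields $X$ that are products of Sobolev functions where $u$ is bounded away from zero. This is legitimate if $X$, each $\partial_iX_i$, and $|X||\nabla u|/u$ are integrable. Indeed, let $\chi_\varepsilon(u)$ be a smooth cutoff that vanishes for $u\le\varepsilon$ and equals one for $u\ge2\varepsilon$. Then $\chi_\varepsilon(u)X$ is absolutely continuous on almost all coordinate lines, and the term containing $\chi_\varepsilon'$ vanishes as $\varepsilon\downarrow0$. In each application, the integrability follows from (2.1), (2.3) below and Hölder's inequality.

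If $u\in H^2_{\rm loc}$ and $\mathcal D(u)<\infty$, the definition of $v$ says that $u\Delta u\in W^{1,1}_{\rm loc}$ with
$$\nabla(u\Delta u)=\Delta u\,\nabla u-u\,(v+\nabla u^p). \tag{2.2}$$
Introduce the bilinear form
$$\mathcal B(f,g)=\frac23\int s^3\big(\Delta f\,\Delta g+2D^2f:D^2g\big).$$
Identity (2.4) below is a weak form of the factorization used in [10] and [17].

**Lemma 2.1.** *Let $u\in\mathcal X_M\cap H^2$ with $\mathcal D(u)<\infty$. Then*
$$\int\big(s^3|D^2s|^2+s|\nabla s|^4+s^{4p+1}\big)\le C,\qquad \|u\|_{H^2(B_r)}\le C_r, \tag{2.3}$$
*with constants depending on $u$ only through bounds for $M$, $\|\nabla u\|_2$ and $\mathcal D(u)$. Moreover,*
$$\int u\,(v+\nabla u^p)\cdot\nabla f=\mathcal B(s,f)\qquad\text{for $f=s$ and for all $f\in C_c^3$.} \tag{2.4}$$

*Proof.* Let $\gamma(u)=(1/u+1/\Lambda)^{-1/2}$. This function is bounded and concave, and it increases to $\sqrt u$ as $\Lambda\uparrow\infty$. Also $u|\gamma'|+u^2|\gamma''|\le C\gamma$. Integrating $\operatorname{div}(\gamma\Delta u\nabla u)$ and using (2.2), we get
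$$\int\gamma\,\nabla u\cdot(v+\nabla u^p)=\int\big(\gamma(\Delta u)^2+\gamma'\Delta u|\nabla u|^2\big)=\frac13\int\Big(\gamma\big((\Delta u)^2+2|D^2u|^2\big)-\gamma''|\nabla u|^4\Big). \tag{2.5}$$
The second equality is the identity of Dal Passo, Garcke and Grün [11]. For smooth positive $u$, it follows by integrating the divergences of $\gamma(\Delta u\nabla u-D^2u\nabla u)$ and $\gamma'|\nabla u|^2\nabla u$. It extends to our $u$ by mollification, (2.1) and the convexity of $|\nabla u|^2/u$.

Put $A=\int\gamma|D^2u|^2$. The function $\Omega(u)=\int_u^\infty\gamma(t)t^{-2}dt$ is at most $2\gamma(u)/u$. Integrating $\operatorname{div}(\Omega|\nabla u|^2\nabla u)$ therefore gives an inequality of Bernis type [4],
$$\int\gamma u^{-2}|\nabla u|^4\le CA.$$
Hence $g=(\gamma u^2)^{1/4}$ satisfies $\|\nabla g\|_4^4\le CA$ and $g^{8/5}\le u$. The Hölder and Gagliardo–Nirenberg inequalities yield
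$$\int\gamma u^{2p}\le\|u\|_{2p}^{4/d}\|g\|_{4p}^4\le\varepsilon A+C_\varepsilon .$$
By (2.5),
$$\tfrac23A\le\mathcal D(u)^{1/2}\|\nabla u\|_2+CA^{1/2}\Big(\int\gamma u^{2p}\Big)^{1/2}.$$
So $A$ is bounded independently of $\Lambda$, which proves the first bound in (2.3).

Now let $\Lambda\uparrow\infty$ in (2.5) by dominated convergence. Substitute $D^2u=2sD^2s+2\nabla s\otimes\nabla s$ and use $\int\operatorname{div}(s^2|\nabla s|^2\nabla s)=0$. The quartic terms cancel, and (2.4) for $f=s$ results. For $f\in C_c^3$, both sides of (2.4) equal
$$-\int\big(2s^2|\nabla s|^2\Delta f+4s^2D^2f\,\nabla s\cdot\nabla s+2s^3\nabla s\cdot\nabla\Delta f\big).$$

Finally, for a cutoff $\chi\in C_c^\infty$,
$$\int\chi^4(\Delta u)^2=\int\chi^4\nabla u\cdot(v+\nabla u^p)-4\int\chi^3\Delta u\,\nabla u\cdot\nabla\chi .$$
The term with $\nabla u^p$ is bounded by the estimates above. The term with $v$ is at most $C(\int\chi^4|\nabla u|^2/u)^{1/2}$. By (2.1) applied to $\chi^4u$, this is at most $C(1+\|\chi^2\Delta u\|_2)^{1/2}$. The local $H^2$ bound follows. ∎

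**Lemma 2.2.** *Let $u_k\in\mathcal X_M\cap H^2$ with $G(u_k)$ and $\mathcal D(u_k)$ bounded. Then a subsequence converges in $H^1\cap L^1$ to some $u\in\mathcal X_M\cap H^2_{\rm loc}$. Along it, $\int u|v|^2$ and $\int u|v+x|^2$ are lower semicontinuous.*

*Proof.* By (1.2), the moment bound and (2.3), a subsequence converges in $L^1\cap L^2$ and in $H^1_{\rm loc}$. The gradients have uniformly small tails, because
$$\int_{|x|>r}|\nabla u_k|^2\le4\Big(\int s_k|\nabla s_k|^4\Big)^{1/2}\Big(\int_{|x|>r}u_k^{3/2}\Big)^{1/2}.$$
Since $\mathcal N(\cdot\,;\xi)$ is continuous on $H^1$, lower semicontinuity follows by duality. ∎

### 2.2. Similarity variables

By a cutoff argument, $\mathcal N(u;\xi)=\int u\,v\cdot\xi$ also holds for smooth $\xi$ with bounded first and second derivatives. In particular,
$$\int u\,v=0,\qquad\int u\,v\cdot x=-(d+2)F(u). \tag{2.6}$$
So the center of mass $x_0$ of a solution is conserved. Define
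$$u(\tau,x)=e^{d\tau}\rho(t,x_0+e^\tau x),\qquad e^{(d+4)\tau}=1+(d+4)t. \tag{2.7}$$
Then $\int xu=0$ and $\partial_\tau u=\operatorname{div}\big(u(v[u]+x)\big)$.

Inequality (1.3) gives $\frac d{d\tau}F(u)\le(d+2)F(u)-\mathcal D(u)$ in integrated form. Add $\frac12\frac d{d\tau}\mathfrak m_2=-\int u\,x\cdot(v+x)$, and use (2.6) and lower semicontinuity. This yields
$$G(u(\tau))+\int_{\tau'}^\tau\!\!\int u|v+x|^2\le G(u(\tau'))\qquad\text{for all }\tau\ge\tau'. \tag{2.8}$$
It holds for $\tau'=0$ and for a.e. $\tau'>0$. We call such times $\tau'$ *regular*.

## 3. Stationary States

A *stationary state* is a function $u\in\mathcal X_M\cap H^2_{\rm loc}$ with $v[u]=-x$. We write $r=|x|$.

### 3.1. Radial symmetry

**Lemma 3.1.** *The stationary states are exactly the extensions by zero of radial solutions, of mass $M$, to*
$$\Delta b+b^p=\tfrac12r^2-\mu_*,\quad b>0\ \text{ in }B_R,\qquad b(R)=b'(R)=0, \tag{3.1}$$
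*with $R>0$ and $\mu_*\in\mathbf R$. They are non-increasing in $r$.*

*Proof.* Solutions of (3.1) are clearly stationary. Conversely, let $u$ be stationary, and put $\mu=-\Delta u-u^p+r^2/2$.

*Step 1: Reduction to one component.* By (2.2), $\nabla(u\mu)=\mu\nabla u$. For $\omega\in C_c^1(\mathbf R)$, the chain rule applied to the pair $(u,u\mu)$ gives
$$\nabla\big(\chi_\varepsilon(u)\omega(\mu)\big)=\omega(\mu)\nabla\chi_\varepsilon(u).$$
Since $|\nabla u|^2/u\in L^1_{\rm loc}$, we may let $\varepsilon\downarrow0$ and obtain $\nabla(\omega(\mu)u)=\omega(\mu)\nabla u$ and $\Delta(\omega(\mu)u)=\omega(\mu)\Delta u$.

By approximation, $u_k=u\mathbf 1_{\{|\mu|\le k\}}\in H^1$ satisfies $\Delta u_k=(r^2/2-\mu-u_k^p)\mathbf 1_{\{u_k>0\}}$ and $\nabla(u_k\mu)=\mu\nabla u_k$. As $p$ is subcritical, elliptic regularity gives $u_k\in W^{2,q}_{\rm loc}$ for all $q<\infty$. Hence $\mu$ equals a constant $\mu_*$ on each component $\Omega$ of the open set $\{u_k>0\}$. The same cutoff argument shows that $U=u_k\mathbf 1_\Omega\in C^1$ solves
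$$\Delta U+U^p=(r^2/2-\mu_*)\mathbf 1_\Omega .$$
It suffices to prove that every such $U$ is radially non-increasing. Then any two components intersect, so there is only one, and it is the same for all large $k$.

*Step 2: Properties of $\Omega$.* Outside a ball, $-\Delta U\le U^p$, so $U\in H^1$ tends to zero at infinity. Far from the origin, $\Delta U\ge1$ in $\Omega$. The maximum principle then gives $\sup_{B_1(y)}U\ge1/(2d)$ for any distant point $y\in\Omega$. Hence $\Omega$ is bounded.

In the ball $\{r^2/2<\mu_*\}$, which may be empty, $U$ is superharmonic. So this ball is contained in $\Omega$ or disjoint from it. Put $V=r^2/2-\mu_*$ in the first case and $V=(r^2/2-\mu_*)_+$ in the second. Then $\Delta U+U^p=V\mathbf 1_\Omega$, where $V$ is non-decreasing in $r$ and $V\ge0$ outside $\Omega$.

*Step 3: Moving planes* (cf. Berestycki and Nirenberg [2]). For $\lambda>0$, let $U^\lambda$ be the reflection of $U$ in $\{x_1=\lambda\}$, and let $z_\lambda=(U-U^\lambda)_+$ on $\{x_1>\lambda\}$. Where $z_\lambda>0$, Step 2 gives $-\Delta(U-U^\lambda)\le Cz_\lambda$. Thus $\|\nabla z_\lambda\|_2^2\le C\|z_\lambda\|_2^2$. By the Faber–Krahn inequality, either $z_\lambda=0$ or $|\{z_\lambda>0\}|\ge c>0$.

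We have $z_\lambda=0$ for large $\lambda$. Suppose $z_{\lambda_0}=0$ with $\lambda_0>0$. The set of points in $\Omega\cap\{x_1>\lambda_0\}$ where $U=U^{\lambda_0}$ is null: the two Laplacians agree a.e. on it, whereas the reflection strictly decreases $r$. Hence $|\{z_\lambda>0\}|\to0$ as $\lambda\to\lambda_0$, and so $z_\lambda=0$ for $\lambda$ near $\lambda_0$. It follows that $z_\lambda=0$ for all $\lambda>0$. As the direction was arbitrary, $U$ is radially non-increasing. ∎

Let $b$ solve (3.1). Put $B=B_R$ and $L=-\Delta-pb^{p-1}$. Differentiation gives $L\partial_ib=-x_i$ in $B$. For $g=b'/r\le0$, this reads $(r^{d+1}g')'=r^{d+1}(1-pb^{p-1}g)$. Therefore
$$g'\ge\frac r{d+2},\qquad b'<0\text{ on }(0,R),\qquad b\ge\frac{(R^2-r^2)^2}{8(d+2)},\qquad \frac{R^2}2-\mu_*=b''(R)>0. \tag{3.2}$$

### 3.2. The spectral gap

Let $\mathcal V$ be the Hilbert space of functions $\zeta\in H^1_{\rm loc}(B)$ with $\int b|\nabla\zeta|^2<\infty$, modulo constants. By (3.2) and Hardy's inequality, $\mathcal V$ embeds into $L^2(B)/\mathbf R$. Dilation and mollification show that $C^\infty(\bar B)$ is dense in $\mathcal V$. Denote the dual norm by $\|\cdot\|_*$, and let
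$$Q(\varphi)=\int_B\big(|\nabla\varphi|^2-pb^{p-1}\varphi^2\big).$$
For $d=1$, the next lemma corresponds to the linear stability proved in [19].

**Lemma 3.2.** *There are $c>0$ and $\lambda>1$ such that every $\varphi\in H_0^1(B)$ with $\int\varphi=0$ satisfies $Q(\varphi)\ge c\|\varphi\|_{H^1}^2$. If also $\int x\varphi=0$, then $Q(\varphi)\ge\lambda\|\varphi\|_*^2$.*

*Proof.* Radial functions and functions with zero spherical means are orthogonal for both $Q$ and $\|\cdot\|_*$. We treat them separately.

*Step 1: Radial functions.* By density, let $\varphi\in C_c^\infty(B)$. Then $\varphi=\operatorname{div}(bkx)$ for a radial $k\in C_c^\infty(B)$, and $\|\varphi\|_*^2\le\int br^2k^2$. Put
$$\theta=-rb'/b,\qquad Z=\operatorname{div}(bx)=(d-\theta)b,\qquad f=brk',$$
so that $\varphi=Zk+f$. Since $p-1=2/d$, equation (3.1) gives
$$LZ=(d+2)\mu_*-\tfrac{d+4}2r^2 .$$
Expanding the form, we find
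$$Q(\varphi)=\int(Zk^2+2fk)\,LZ+\int\big(Z^2|k'|^2-4fZ'k'-2fZ\Delta k\big)+Q(f).$$
As $Zk^2+2fk=\operatorname{div}(bk^2x)$, the first integral equals $(d+4)\int br^2k^2$. In the second, integrate the term containing $k'k''$ by parts. The result is
$$Q(\varphi)=(d+4)\int br^2k^2+Q(f)+\int Af^2,\qquad r^2A=(d-\theta)(\theta+2)+3r\theta'. \tag{3.3}$$

We claim that $\theta$ is a supersolution for $L+A$. From $b\theta=-x\cdot\nabla b$ we get $L(b\theta)=r^2+2\Delta b$, that is,
$$bL\theta=r^2+(2+\theta)\Delta b+2b'\theta'.$$
Moreover, $r^2\Delta b/b=\theta^2-(d-2)\theta-r\theta'$ and $r\theta'=\theta(\theta+2)-r^3g'/b$. Combining these and using (3.2),
$$r^2(L+A)\theta=\frac{r^4}b+2\theta(\theta+2)-2r\theta'=\frac{r^4+2r^3g'}b>0 .$$
The quotient $f/\theta$ is smooth, also at the origin, so
$$Q(f)+\int Af^2=\int\theta^2|\nabla(f/\theta)|^2+\int\frac{f^2}\theta(L+A)\theta\ge0 .$$
By (3.3), $Q(\varphi)\ge(d+4)\|\varphi\|_*^2$.

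*Step 2: Functions with zero spherical means.* The function $y=-b'>0$ solves $Ly+(d-1)y/r^2=r$. Let $\nabla_S$ be the gradient on the unit sphere. Then
$$Q(\varphi)\ge\int y^2|\partial_r(\varphi/y)|^2+\int\frac{|\nabla_S\varphi|^2-(d-1)\varphi^2}{r^2}+\int\frac ry\varphi^2 . \tag{3.4}$$
This is an equality for $\varphi\in C_c^\infty(B\setminus\{0\})$, and it follows in general by density and Fatou's lemma. The middle term is non-negative on each sphere, by the Poincaré inequality there.

Similarly, for smooth $\zeta$ with zero spherical means,
$$\int b|\nabla\zeta|^2\ge\int b\Big(|\partial_r\zeta|^2+\frac{d-1}{r^2}\zeta^2\Big)=\int br^2|\partial_r(\zeta/r)|^2+\int\frac yr\zeta^2 .$$
By duality, $\|\varphi\|_*^2\le\int(r/y)\varphi^2\le Q(\varphi)$. If equality holds throughout, the first two terms in (3.4) vanish, so $\varphi=e\cdot\nabla b$ for some $e\in\mathbf R^d$.

*Step 3: Conclusion.* The form $Q$ is positive on non-zero functions of mean zero, hence coercive by Rellich's theorem. So $Q/\|\cdot\|_*^2$ attains its infimum $\lambda\ge1$ under the additional constraint $\int x\varphi=0$. Since $\int x\,(e\cdot\nabla b)=-Me$, this constraint excludes $\lambda=1$. ∎

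### 3.3. Uniqueness

**Lemma 3.3.** *For each $M<M_c$ there is at most one stationary state.*

*Proof.* Solve the radial equation in (3.1) as an initial value problem, with $b_+^p$ in place of $b^p$. Consider the $C^1$ map
$$\big(b(0),\mu_*,R\big)\mapsto\Big(b(R),\,b'(R),\,\int_{B_R}b\Big).$$
At a solution of (3.1), an element of the kernel of its differential yields a variation $\varphi$ with
$$L\varphi=\delta\mu_*,\qquad\varphi(R)=0,\qquad\int\varphi=0,\qquad\varphi'(R)+b''(R)\,\delta R=0 .$$
Then $Q(\varphi)=0$, so $\varphi$, $\delta\mu_*$ and $\delta R$ all vanish. Positivity in $B_R$ persists for nearby solutions because $b''(R)>0$. Thus the mass is a local homeomorphism from the set of solutions to $(0,M_c)$.

We show that it is proper. Let $M\le M_1<M_c$. By (3.2), $R^{d+4}\le CM$. By (2.6), $(d+2)F(b)=\mathfrak m_2(b)$, so (1.2) gives $\|\nabla b\|_2^2\le CR^2M$. Poincaré's inequality then yields $M\le CR^{d+4}$. Integrating (3.1) shows that $\mu_*$ is the mean of $r^2/2-b^p$ over $B$. In particular $\mu_*\le R^2/2$, and therefore $-b'\le r\,(b(0)^p+R^2/2)/d$. If $b(0)$ is large, this gives $b\ge b(0)/2$ on a ball of radius $c\,b(0)^{-1/d}$, whence $b(0)^p\le C\int b^{p+1}\le C$.

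So $b(0)$ is bounded uniformly for $M\le M_1$, and all three parameters stay in a compact set if $M$ is also bounded away from zero. By the lower bound in (3.2), limits of solutions are solutions. The number of solutions is therefore independent of $M\in(0,M_c)$.

Finally, let $b_1,b_2$ be stationary states of the same small mass. By (3.2), each satisfies $-\Delta b_i-b_i^p+r^2/2\ge\mu_{*,i}$ in $\mathbf R^d$, with equality where $b_i>0$. Testing with their difference gives
$$\|\nabla(b_1-b_2)\|_2^2\le\int(b_1^p-b_2^p)(b_1-b_2)\le CM^{2/(d+4)}\|\nabla(b_1-b_2)\|_2^2 .$$
Hence $b_1=b_2$. ∎

## 4. Auxiliary Estimates near the Profile

Fix a stationary state $b$. For $u\in\mathcal X_M$, put
$$w=u-b,\qquad N^2=\|w\|_{H^1}^2+\int_{B^c}|x|^2u .$$
Throughout this section, $N$ is assumed small. Since $\int w=0$ and $w\ge0$ outside $B$, we have $\|w\|_1\le C\|w\|_2$. Interpolation between $L^1$ and $L^{2p}$ gives $\kappa>0$ such that
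$$\int_{B^c}\big(u^{3/2}+u^2+u^{p+1}\big)\le CN^{2+2\kappa}. \tag{4.1}$$

### 4.1. Energy and entropy

We first check that $\sqrt b\in C^3(\bar B)$. By (3.2), $|b'|^2\le Cb$, so $b^p\in C^2$ and $b\in C^4$ up to $r=R$. Write $b=t^2q(t)$ with $t=R-r$. Taylor's formula gives $q\in C^2$, $q(0)>0$ and $tq\in C^3$. Hence $tq'''$ is continuous, and $t\sqrt q\in C^3$.

The radial derivative of $\sqrt b$ at $R$ is negative. We can therefore fix a radial $\Phi\in C_c^3(\mathbf R^d)$ with $\Phi=\sqrt b$ in $B$ and $\Phi\le0$ outside. Define
$$\beta=u^{3/2}-b^{3/2}-\tfrac32\sqrt b\,w\ge0,\qquad H(u)=\frac23\int\beta+\int_{B^c}|\Phi|u .$$
Then $H\ge0$, and $H$ differs from $\int(\frac23u^{3/2}-\Phi u)$ by a constant. Its first variation is
$$h=s-\Phi .$$

**Lemma 4.1.** *For small $N$,*
$$cN^2\le G(u)-G(b)\le CN^2. \tag{4.2}$$
*Moreover, for each $\varepsilon>0$ and all sufficiently small $N$,*
$$\int\beta\le\varepsilon N^2+C_\varepsilon\|w\|_2^2. \tag{4.3}$$

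*Proof.* By (3.1) and Taylor's formula,
$$G(u)-G(b)=\frac12\int\big(|\nabla w|^2-pb^{p-1}w^2\big)+\int_{B^c}\big(\tfrac12r^2-\mu_*\big)u+o(N^2).$$
By (3.2), the last weight is comparable to $r^2$. This gives the upper bound in (4.2).

Suppose the lower bound fails along a sequence with $N\to0$. By (4.1), a subsequence of $w/N$ converges weakly in $H^1$ and strongly in $L^2$ to some $\varphi\in H_0^1(B)$ with $\int\varphi=0$ and $Q(\varphi)\le0$. Lemma 3.2 gives $\varphi=0$. The expansion then yields $N^2=o(N^2)$, a contradiction.

For (4.3), use $\beta\le C|w|^{3/2}$ everywhere and $\beta\le Cw^2/t$ in $B$, where $t=R-r$. The trace inequality on $B^c$ and (4.1) give $\int_{\partial B}w^2\le CN^{2+\kappa}$. Hence
$$\int_{\{r=R-t\}}w^2\le C\big(N^{2+\kappa}+tN^2\big)\qquad\text{for }0<t<R/2 .$$
The shell $\{0<t<N\}$ thus contributes at most $CN^{5/2}$ to $\int\beta$. The shell $\{N<t<\varepsilon\}$ contributes at most $C(N^{2+\kappa}|\log N|+\varepsilon N^2)$, and the rest of $B$ at most $C_\varepsilon\|w\|_2^2$. The exterior is covered by (4.1). ∎

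### 4.2. The entropy dissipation

Assume now that also $u\in H^2$ and $\mathcal D(u)<\infty$. Put
$$\mathcal P=\int u\,(v+x)\cdot\nabla h,\qquad I=\int u|\nabla h|^2,\qquad J=\int s^3|D^2h|^2,\qquad Y=J+N^2 .$$

**Proposition 4.2.** *For every $\eta>0$ and small $N$,*
$$\int_{r>R+\eta}\big(|\nabla u|^2+u^2+u^{p+1}\big)\le C_\eta N^\kappa Y. \tag{4.4}$$
*Moreover, there are $\eta,c,C>0$ such that, for small $N$,*
$$\mathcal P\ge cY+3H-C\|w\|_2^2-C\int_{r>R+\eta}|x|^2u. \tag{4.5}$$

*Proof.* We write $\mathcal R$ for any quantity such that, for each $\varepsilon>0$, one has $|\mathcal R|\le\varepsilon Y+C_\varepsilon\|w\|_2^2$ once $N$ is small enough.

*Step 1: The exterior.* Let $\chi$ be a smooth cutoff that vanishes on $B$ and equals one for $r>R+\eta$. Then
$$\int\chi|\nabla u|^2=-\frac43\int\chi s^3(\Delta h+\Delta\Phi)+\frac13\int u^2\Delta\chi .$$
The Cauchy–Schwarz inequality and (4.1) give (4.4).

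*Step 2: The size of $I$.* Integration by parts gives
$$I=\frac14\int|\nabla u|^2+\frac23\int u^{3/2}\Delta\Phi+\int u|\nabla\Phi|^2 .$$
This expression vanishes for $u=b$. Expanding around $b$ and using $\frac12\Delta b=\Phi\Delta\Phi+|\nabla\Phi|^2$ in $B$, we obtain
$$I=\frac14\|\nabla w\|_2^2+\int_{B^c}u|\nabla\Phi|^2+\frac23\int\beta\,\Delta\Phi. \tag{4.6}$$
By (4.3), the last term is of type $\mathcal R$, and $I+H\le CN^2$.

*Step 3: A quartic bound.* Let $\Omega(s)=s^3/(1+s)$. Then $\Omega'$ is comparable to $s^2/(1+s)$, and $\Omega^2/\Omega'\le s^3$. Integrating $\operatorname{div}(\Omega|\nabla h|^2\nabla h)$ gives
$$\int\Omega'|\nabla h|^4\le C\int\Omega'|\nabla h|^3+C\int\Omega|\nabla h|^2|D^2h| .$$
By Young's inequality,
$$\int\frac{s^2}{1+s}|\nabla h|^4\le C(I+J)\le CY. \tag{4.7}$$

*Step 4: The interior.* Let $0\le\chi\in C_c^\infty(B)$. On its support, $|h|(1+s)\le C|w|$. We have
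$$\int\chi u|\nabla h|^2=-\int h\,\big(\chi s^2\Delta h+2\chi s|\nabla h|^2+2\chi s\nabla\Phi\cdot\nabla h+s^2\nabla\chi\cdot\nabla h\big).$$
Estimate the first term with $J$, the second with (4.7), and the other two with $I$. This gives
$$\int\chi u|\nabla h|^2\le C_\chi Y^{1/2}\|w\|_2=\mathcal R. \tag{4.8}$$

*Step 5: The destabilizing term.* We prove that
$$\int u\,\nabla(u^p-b^p)\cdot\nabla h=2p\int s^{2p+1}|\nabla h|^2+2p\int u\,(s^{2p-1}-\Phi_+^{2p-1})\nabla\Phi\cdot\nabla h=\mathcal R. \tag{4.9}$$
Let $\Lambda=1+\max\Phi$. Then $\int_{s>\Lambda}u\le CN^2$. By (4.7), the function $f=(s^{5/4}-\Lambda^{5/4})_+$ satisfies $\|\nabla f\|_4^4\le CY$. The Gagliardo–Nirenberg inequality gives
$$\int_{s>2\Lambda}s^{4p+1}\le C\int f^{4+32/(5d)}\le C\|\nabla f\|_4^4\Big(\int f^{8/5}\Big)^{4/d}\le CN^{8/d}Y. \tag{4.10}$$
Since $s|s-\Phi_+|\le|w|$, the last integral in (4.9) is at most $CI^{1/2}(\|w\|_2^2+N^{8/d}Y)^{1/2}$ in modulus. This is of type $\mathcal R$.

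To estimate $\int s^{2p+1}|\nabla h|^2$, fix a small $\sigma>0$ and split the domain into four parts.

- The set $\{s\le\sigma\}$ contributes at most $\sigma^{2p-1}I$.
- The set $\{s>2\Lambda\}$ contributes at most $CN^{4/d}Y$, by (4.7) and (4.10).
- The set $\{\sigma<s\le2\Lambda,\ \Phi\ge\sigma/2\}$ is covered by (4.8).
- On the remaining set, $w\ge3\sigma^2/4$, so its measure is at most $C_\sigma\|w\|_2^2$. By (4.7), it contributes at most $C_\sigma Y^{1/2}\|w\|_2$.

As $\sigma$ is arbitrary, (4.9) follows.

*Step 6: Coercivity at the contact line.* Let $K=-2\Delta\Phi\,\mathrm{Id}-4D^2\Phi$. By (2.4) and an integration by parts,
$$\int u\,(v+\nabla u^p)\cdot\nabla h=\mathcal B(h,h)+\mathcal B(\Phi,h)=\mathcal B(h,h)+\int u\,(K\nabla s-2s\nabla\Delta\Phi)\cdot\nabla h .$$
The gradient of (3.1) reads $x+K\nabla\Phi=2\Phi\nabla\Delta\Phi+\nabla b^p$ in $\bar B$. Hence
$$\begin{aligned}\mathcal P={}&\mathcal B(h,h)+\int u\,K\nabla h\cdot\nabla h+\int_{B^c}u\,(x+K\nabla\Phi)\cdot\nabla h\\&-\int u\,\big(2(s-\Phi_+)\nabla\Delta\Phi+\nabla(u^p-b^p)\big)\cdot\nabla h .\end{aligned} \tag{4.11}$$
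The second line is of type $\mathcal R$, by (4.9) and $s|s-\Phi_+|\le|w|$.

On $\partial B$ we have $x+K\nabla\Phi=0$. So the normal and tangential eigenvalues of $K$ there are
$$K_n=-6\Phi''-\frac{2(d-1)}R\Phi'=\frac R{|\Phi'|}>0,\qquad K_t=-2\Phi''-\frac{2(d+1)}R\Phi'=\frac{K_n}3+\frac{4(d+2)}{3R}|\Phi'|>0 .$$
Thus there are $k_0,\eta_0>0$ with $K\ge k_0\,\mathrm{Id}$ and $|\nabla\Phi|^2\ge k_0$ for $|r-R|\le\eta_0$.

Let $\eta\le\eta_0$ and $a_\eta=\int_{r>R+\eta}|x|^2u$. For $R<r<R+\eta$, both $|\Phi|$ and $|x+K\nabla\Phi|$ are at most $C\eta$. Use (4.8) in $\{r<R-\eta_0\}$ and (4.4) in $\{r>R+\eta\}$. Then (4.11) and (4.3) give
$$\mathcal P\ge\tfrac43J+k_0I-C\eta N^2-Ca_\eta+\mathcal R,\qquad H\le C\eta N^2+Ca_\eta+\mathcal R .$$
By (4.6), $I\ge cN^2-Ca_\eta+\mathcal R$. The constants $c,C$ do not depend on $\eta$. Choosing first $\eta$ and then $\varepsilon$ small, we obtain (4.5). ∎

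## 5. Existence of Solutions

Weak solutions were constructed in [9] by the scheme of Jordan, Kinderlehrer and Otto [14]. We recall the construction in order to verify (1.3).

**Proposition 5.1.** *For every $\rho_0\in\mathcal X_M$ there is a solution with $\rho(0)=\rho_0$.*

*Proof.* Let $\delta>0$, and let $\bar u\in\mathcal X_M$ with $F(\bar u)\le F(\rho_0)$. By (1.2), the functional $F+W_2^2(\cdot,\bar u)/(2\delta)$ has a minimizer $u\in\mathcal X_M$. Variation along smooth flows gives $v[u]=(T-\mathrm{id})/\delta$, where $T$ is the optimal map from $u$ to $\bar u$. Hence $\mathcal D(u)=W_2^2(u,\bar u)/\delta^2$.

The flow interchange estimate [17, Section 3], applied to the heat flow $u_\sigma=e^{\sigma\Delta}u$, states that
$$\delta\limsup_{\sigma\downarrow0}\frac{F(u)-F(u_\sigma)}\sigma\le\int\bar u\log\bar u-\int u\log u .$$
Here $-\frac d{d\sigma}F(u_\sigma)\ge\frac12\|\Delta u_\sigma\|_2^2-\frac12\|u\|_{2p}^{2p}$. So $u\in H^2$, and
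$$\tfrac\delta2\|\Delta u\|_2^2\le\int\bar u\log\bar u-\int u\log u+C\delta .$$

Iterate from $\rho_0$, and let $\rho_\delta$ be the piecewise constant interpolant of the iterates $\rho^n$. It is bounded in $L^\infty_tH^1_x$ and satisfies $W_2^2(\rho_\delta(t),\rho_\delta(t'))\le C(|t-t'|+\delta)$. The logarithmic entropy is bounded below in terms of $\mathfrak m_2$, so $\rho_\delta$ is also bounded in $L^2_tH^2_x$ on finite time intervals.

A subsequence therefore converges to a curve $\rho$, in $L^1\cap L^2$ for every $t$ and, by interpolation, in $H^1$ for a.e. $t$. This suffices to pass to the limit in $\mathcal N$, and $\partial_t\rho=\operatorname{div}(\rho v[\rho])$ follows as in [14] once (1.3) is known.

Let $\tilde\rho_\delta$ be De Giorgi's variational interpolant. For $(n-1)\delta<t\le n\delta$, it is a minimizer with $\bar u=\rho^{n-1}$ and step $t-(n-1)\delta$. By [1, Theorem 3.1.4],
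$$F(\rho^n)+\frac12\int_{(n-1)\delta}^{n\delta}\big(\mathcal D(\rho_\delta)+\mathcal D(\tilde\rho_\delta)\big)\,dt\le F(\rho^{n-1}).$$
Both interpolants take values in $H^2$ and converge narrowly to $\rho(t)$ for every $t$. Sum over $n$, and apply Lemma 2.2 and Fatou's lemma to each dissipation term. This proves (1.3) for $t'=0$ and for every $t'$ at which $\rho_\delta(t')$ converges in $H^1$. ∎

## 6. Convergence to Equilibrium

Let $u(\tau)$ be a solution in the variables (2.7).

### 6.1. Convergence without a rate

**Proposition 6.1.** *Theorem 1.1 holds, and $N(\tau)\to0$ as $\tau\to\infty$.*

*Proof.* By (2.8) and $G\ge0$, there are regular times $\tau_k\to\infty$ such that $u_k=u(\tau_k)\in H^2$ and $\int u_k|v[u_k]+x|^2\to0$. By Lemma 2.2, a subsequence converges in $H^1$ to a stationary state $b$. This state is unique by Lemma 3.3. By (2.6),
$$\mathfrak m_2(u_k)=(d+2)F(u_k)+o(1)\to(d+2)F(b)=\mathfrak m_2(b).$$
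So $G(u_k)\to G(b)$. Now (2.8) gives $G(b)\le G(u(0))$ and $\limsup_{\tau\to\infty}G(u(\tau))\le G(b)$.

This argument does not use the centering in (2.7). By Proposition 5.1, it therefore applies to every initial value in $\mathcal X_M$, and so $b$ minimizes $G$. A solution starting from any minimizer has zero dissipation in (2.8). It is then constant and stationary, so $b$ is the only minimizer.

Thus $u(\tau)$ is a minimizing family, and it converges to $b$ weakly in $H^1$ and strongly in $L^1\cap L^{p+1}$. Both $\|\nabla u\|_2^2$ and $\mathfrak m_2(u)$ are lower semicontinuous, and their sum converges to its value at $b$. Hence each of them does, and $N\to0$. ∎

### 6.2. The linearized flow

Put $E(\tau)=G(u(\tau))-G(b)$. By (4.2), $E$ is comparable to $N^2$ for large $\tau$. Fix $\nu$ with $2<\nu<\min(3,2\lambda)$, where $\lambda$ is given by Lemma 3.2.

**Lemma 6.2.** *There is $C_0$ such that, for every $T>0$ and all sufficiently large regular $\tau$,*
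$$\int_0^Te^{\nu\sigma}\|w(\tau+\sigma)\|_2^2\,d\sigma\le C_0E(\tau).$$

*Proof.* If $E(\tau)=0$, then $w$ vanishes from $\tau$ on. So take regular times $\tau_k\to\infty$ with $\delta_k^2=E(\tau_k)>0$. Put
$$u_k=u(\tau_k+\cdot),\qquad\varphi_k=\frac{u_k-b}{\delta_k},\qquad z_k=\frac{\sqrt{u_k}\,(v[u_k]+x)}{\delta_k}.$$
By (2.8) and (4.2), $\varphi_k$ is bounded in $L^\infty(0,T;H^1)$ and $z_k$ in $L^2$, by constants independent of $T$. Moreover, $\partial_\sigma\varphi_k=\operatorname{div}(\sqrt{u_k}z_k)$.

By the Arzelà–Ascoli theorem and (4.1), along a subsequence $\varphi_k\to\varphi$ in $C([0,T];L^2)$ and $z_k\rightharpoonup z$. Since $\int_{B^c}|x|^2u_k=O(\delta_k^2)$, the limit satisfies
$$\varphi(\sigma)\in H^1_0(B),\qquad\int\varphi=0,\qquad\int x\varphi=0,\qquad\partial_\sigma\varphi=\operatorname{div}(\sqrt b\,z)\ \text{ in }(0,T)\times\mathbf R^d .$$

For $\xi\in C_c^\infty(B)$, the map $u\mapsto\mathcal N(u;\xi)+\int u\,x\cdot\xi$ is continuously differentiable with respect to the $H^1$ norm. It vanishes at $b$, and its derivative there is $\varphi\mapsto-\langle L\varphi,\operatorname{div}(b\xi)\rangle$. Passing to the limit gives $\sqrt b\,z=b\nabla\zeta$ with $\zeta=L\varphi$.

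Thus $\zeta\in L^2(0,T;\mathcal V)$, and $-\partial_\sigma\varphi$ is the image of $\zeta$ under the Riesz isomorphism of $\mathcal V$. In particular $\zeta(\sigma)\in L^2(B)$ for a.e. $\sigma$, and
$$\frac12\frac d{d\sigma}\|\varphi\|_*^2=-\int\varphi\zeta=-Q(\varphi).$$
By Lemma 3.2,
$$\frac d{d\sigma}\big(e^{\nu\sigma}\|\varphi\|_*^2\big)\le-(2-\nu/\lambda)\,e^{\nu\sigma}Q(\varphi)\le-c\,e^{\nu\sigma}\|\varphi\|_2^2 .$$
So $\int_0^Te^{\nu\sigma}\|\varphi\|_2^2\,d\sigma$ is bounded by a constant that depends neither on $T$ nor on the sequence. Any larger constant serves as $C_0$. ∎

### 6.3. Proof of Theorem 1.2

*Step 1: Transport of the distant mass.* Take $\eta$ from (4.5). Let $\psi(x)=|x|^2\chi(|x|)$, where $\chi$ is smooth and non-decreasing, vanishes for $r\le R+\eta/2$, and equals one for $r\ge R+\eta$. Put $a(\tau)=\int\psi\,u(\tau)$, so that $a\le CN^2$.

For $\sigma\le\tau$, let $\psi_\sigma(x)=\psi(e^{\sigma-\tau}x)$. The drift term cancels against $\partial_\sigma\psi_\sigma$, and we get
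$$\frac d{d\sigma}\int\psi_\sigma u=-\mathcal N(u;\nabla\psi_\sigma).$$
The second and third derivatives of $\psi_\sigma$ are $O(e^{2(\sigma-\tau)})$ and vanish for $r<R+\eta/2$. By (4.4), for large $\tau'\le\tau$,
$$e^{2\tau}a(\tau)\le e^{2\tau'}\int|x|^2\chi(e^{\tau'-\tau}|x|)\,u(\tau')+C\int_{\tau'}^\tau e^{2\sigma}N^\kappa Y\,d\sigma. \tag{6.1}$$
The first term on the right is at most $e^{2\tau'}a(\tau')$. It tends to zero as $\tau\to\infty$ with $\tau'$ fixed.

*Step 2: The entropy inequality.* The function $\tau\mapsto H(u(\tau))$ is locally absolutely continuous, with derivative $-\mathcal P$. Only the term $\frac23\int u^{3/2}$ needs comment. Mollify $u$ and the flux $j=u(v+x)$ with a Gaussian. The derivative of the mollified term is $-\frac12\int(j_\varepsilon/\sqrt{u_\varepsilon})\cdot\nabla u_\varepsilon$. By Jensen's inequality, the first factor is bounded in $L^2$ of space-time, and it converges a.e. on $\{u>0\}$. The second converges strongly to $\nabla u$, which vanishes a.e. on $\{u=0\}$. So we may pass to the limit.

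Since $\nu<3$, inequality (4.5) gives $H'+\nu H+cY\le C(\|w\|_2^2+a)$ for a.e. large time. Integrate, and use $0\le H\le CE$ and Lemma 6.2. For $T>1$ and large regular $\tau$, we obtain
$$\int_0^Te^{\nu\sigma}Y(\tau+\sigma)\,d\sigma\le C_1E(\tau)+C_1\int_0^Te^{\nu\sigma}a(\tau+\sigma)\,d\sigma, \tag{6.2}$$
where $C_1$ is independent of $T$. In particular, $\int_\tau^{\tau+T}Y\le C_TE(\tau)$. Then (6.1) yields
$$a(\tau+\sigma)\le e^{-2\sigma}a(\tau)+C_TE(\tau)^{1+\kappa/2}\qquad\text{for }0\le\sigma\le T. \tag{6.3}$$
By (2.8), $E(\tau+T)\le C\int_{T-1}^TY(\tau+\sigma)\,d\sigma$. Inserting (6.3) into (6.2) therefore gives
$$E(\tau+T)\le C_2e^{-\nu T}E(\tau)+C_T\big(a(\tau)+E(\tau)^{1+\kappa/2}\big), \tag{6.4}$$
with $C_2$ independent of $T$.

*Step 3: Iteration.* As $\nu>2$, we can fix $T$ with $C_2e^{-\nu T}\le\frac14e^{-2T}$. Choose a large $\tau_0$ such that all $\tau_n=\tau_0+nT$ are regular. Put
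$$X_n=e^{2\tau_n}E(\tau_n),\qquad A_n=e^{2\tau_n}a(\tau_n),\qquad\varepsilon_n=E(\tau_n)^{\kappa/2}.$$
Then $\varepsilon_n\to0$, and (6.3) and (6.4) give
$$X_{n+1}\le\tfrac12X_n+C_3A_n,\qquad A_{n+1}\le A_n+C_3\varepsilon_nX_n. \tag{6.5}$$
So $m_n=\max(X_n,2C_3A_n)$ satisfies $m_{n+1}\le(1+2C_3^2\varepsilon_n)m_n$, and therefore grows more slowly than any exponential. It follows that $E(\tau_n)$ decays exponentially. Hence $\sum\varepsilon_n<\infty$, and $m_n$ is bounded.

Consequently,
$$\int_{\tau_0}^\infty e^{2\sigma}N^\kappa Y\,d\sigma\le C\sum_n\varepsilon_nX_n<\infty .$$
In (6.1), let first $\tau\to\infty$ and then $\tau'\to\infty$. This shows $A_n\to0$, and (6.5) gives $X_n\to0$. By (2.8) and (4.2),
$$\|u(\tau)-b\|_1+\|u(\tau)-b\|_{H^1}\le CN(\tau)=o(e^{-\tau}).$$

*Step 4: Return to the original variables.* In (2.7) we have $e^\tau/\ell(t)=1+O(\ell(t)^{-d-4})$. Since $b\in H^2$ has compact support, replacing $e^\tau$ by $\ell(t)$ changes the rescaled profile by $O(\ell^{-d-4})$ in $L^1\cap H^1$. This proves (1.4). Finally,
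$$\ell\,\|S(t,\cdot-x_0)-S(t)\|_1=\ell\,\|b(\cdot-x_0/\ell)-b\|_1\to\|x_0\cdot\nabla b\|_1,$$
which gives (1.5). ∎
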